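\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rk}{rk}

\title[Finite type invariants and equivariant cohomology]{Finite type invariants of knots as equivariant cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an invariant of classical knots, with values in any abelian group, has finite type if and only if it is the restriction of a circle-equivariant cohomology class of the space of knots in $\R^5$. This gives a geometric description of the pairs of knots that finite type invariants cannot distinguish. By means of the same action we prove that Vassiliev's collapse conjecture modulo a prime in dimension $n$ implies the conjecture in dimension $n+2$.
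\end{abstract}

\maketitle

\section{Introduction}

The cohomology of the space of long knots in $\R^n$ is studied through the spectral sequences of Vassiliev \cite{Vas} and Sinha \cite{Sinha}. The latter is built from the little discs operad $D_n$, regarded as a planar operad, and up to regrading its second page depends only on the parity of $n$. By Vassiliev's conjecture we mean the assertion that it collapses at that page. Over $\Q$ this follows from the formality of the little discs \cite{LTV, Mor, Tso}. In positive characteristic formality is not available. Salvatore \cite{Sal} proved that $D_2$ is not formal over $\F_2$ as a planar operad, and Marino and Salvatore \cite{MS} found a non-trivial higher differential modulo $2$ for $n=3$. Boavida de Brito and Horel \cite{BH1, BH2} obtained formality and collapse modulo $p$ in a range. Without formality the second page no longer suffices to compare different dimensions. The case $n=3$, where the finite type invariants occur, is the most isolated one, because there the usual convergence theorems do not apply.

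We compare the dimensions by a group action. Let $\K_n$ be the space of smooth embeddings of $S^1=\R/2\pi\Z$ in $\R^n$. For $n=3+2m$ with $m\geq 1$, the circle group $T$ acts on $\R^n=\R^3\oplus\C^m$ by scalar multiplication on the second summand. It acts therefore on $\K_n$, and the fixed points are the classical knots $\K_3$. Let $t\in H^2(BT;\Z)$ be the Euler class of the standard representation, and let $A$ be an abelian group. A Borel cohomology class $c\in H^{2N}_T(\K_n;A)$ defines an isotopy invariant $v_c$ of classical knots by
$$c|_f=v_c(f)\,t^N\in H^{2N}(BT;A), \qquad f\in\K_3 .$$
Recall that an invariant has \emph{order at most $i$} if its alternating sum over the $2^{i+1}$ resolutions of any singular knot with $i+1$ double points is zero, and \emph{finite type} if this holds for some $i$. Put
$$\nu(i,m)=i\,(m+\min(i,m)).$$
Our main result is the following.

\begin{Thm}\label{main}
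Let $n=3+2m\geq 5$ and let $A$ be an abelian group.
\begin{enumerate}
\item For every $c\in H_T^{2N}(\K_n;A)$ the invariant $v_c$ has order at most $\lfloor N/m\rfloor$.
\item If $N\geq\nu(i,m)$, then every $A$-valued invariant of order at most $i$ is of the form $v_c$ with $c\in H_T^{2N}(\K_n;A)$.
\end{enumerate}
In particular a knot invariant has finite type if and only if it comes from the equivariant cohomology of $\K_5$. For $m>i^2$ the invariants of order at most $i$ are exactly those coming from degree $2m(i+1)-2$.
\end{Thm}

Thus finite type invariants can be defined without reference to singular knots or to diagrams. There is a geometric counterpart. Any two classical knots become isotopic in $\R^5$, and we can ask how symmetrically the isotopy may be chosen. Say that $f_0,f_1\in\K_3$ are \emph{$N$-isotopic} in $\R^n$ if there is a $T$-equivariant map
$$S^{2N+1}\times[0,1]\to\K_n$$
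with constant values $f_0$ and $f_1$ on the two ends. Here $S^{2N+1}$ is the unit sphere of $\C^{N+1}$. Two knots are \emph{$i$-equivalent} if they have the same invariants of order at most $i$, with values in all abelian groups.

\begin{Thm}\label{geom}
Let $n=3+2m\geq 5$.
\begin{enumerate}
\item Two $i$-equivalent knots are $N$-isotopic in $\R^n$ for all $N<m(i+1)$.
\item Two knots that are $N$-isotopic in $\R^n$ for some $N\geq\nu(i,m)$ are $i$-equivalent.
\end{enumerate}
In particular two knots have the same finite type invariants if and only if they are $N$-isotopic in $\R^5$ for all $N$. For $m>i^2$ the relation of $i$-equivalence coincides with $(m(i+1)-1)$-isotopy.
\end{Thm}

If two classical knots are not isotopic, then $T$ acts freely on the space of isotopies between them in $\R^5$. The problem whether finite type invariants separate knots is therefore the problem whether these free $T$-spaces satisfy a Borsuk--Ulam theorem.

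The action also relates the spectral sequences.

\begin{Thm}\label{mono}
Let $p$ be a prime and $n\geq 3$. If Sinha's spectral sequence with coefficients in $\F_p$ collapses at the second page for $\R^n$, then it does so for $\R^{n+2}$. Hence Vassiliev's conjecture modulo $p$ for classical knots implies the conjecture in all odd dimensions, and the case $n=4$ implies it in all even dimensions $n\geq 4$.
\end{Thm}

Along the way we identify the limit of the spectral sequence for $n=3$, a point raised in the introduction of \cite{MS}, in terms of the localized equivariant cohomology of long knots in $\R^5$ (Proposition \ref{limit}). Theorem \ref{mono} is only a reduction. We do not decide Vassiliev's conjecture, nor the planar formality of $D_n$, in odd characteristic.

The hard part of Theorem \ref{main} is (2). We extend an invariant of order $i$ across the $i$-th stage of Vassiliev's resolution of the discriminant. Then we show that $t^{\nu(i,m)}$ vanishes on the pullback of this stage to knots in $\R^n$, so that the product of $t^{\nu(i,m)}$ with the invariant becomes an absolute class. The first step is a form, with arbitrary coefficients, of the comparison by Birman and Lin \cite{BL} between the two definitions of finite type; we give a direct proof. Theorem \ref{geom} uses in addition Stanford's description of $i$-equivalence by pure braids \cite{Sta}. Theorem \ref{mono} is an application of Smith theory.

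The closest precedent that we know is finite dimensional. Varchenko and Gelfand \cite{VG} filtered the functions on the chambers of a real hyperplane arrangement by their degree as polynomials in Heaviside functions. Proudfoot \cite{Pro} and Moseley \cite{Mos} recovered this filtration from the equivariant cohomology of the arrangement tensored with $\R^2$ and with $\R^3$ respectively. Theorem \ref{main} is an analogue for knots. Over the reals, localization with respect to rotations was applied to the little discs by Khoroshkin and Willwacher \cite{KW}. The null-homotopies of the inclusion of long knots in $\R^n$ into long knots in $\R^{n+1}$ were considered by Budney \cite{Bud}.

\section{Truncated resolutions of hyperplane arrangements}

We work in the derived category of sheaves of abelian groups on locally compact spaces, and use proper base change and Verdier duality as in \cite[Chapters II and III]{KS}.

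\begin{Def}
For a proper map $\rho:\sigma\to X$ let $\mP(\rho)$ be the fibre in the triangle
$$\mP(\rho)\to\Z_X\to R\rho_*\Z_\sigma .$$
\end{Def}

This construction commutes with base change. Let $j:X^\circ\to X$ be the inclusion of an open set disjoint from the image of $\rho$. The restriction of $\mP(\rho)$ to $X^\circ$ is the constant sheaf, so there is a canonical morphism $j_!\Z\to\mP(\rho)$. It is an isomorphism if $X^\circ$ is the whole complement of the image and the non-empty fibres of $\rho$ are simplices.

Let $U$ be an oriented real vector space of dimension $u$, and let $(\ell_x)_{x\in D}$ be a finite family of non-zero linear forms on $U$. For $S\subseteq D$ let $U_S$ be the common kernel of the forms $\ell_x$ with $x\in S$. The \emph{rank} $\rk S$ is the codimension of $U_S$, and $\Delta^S$ denotes the simplex with vertex set $S$.

\begin{Def}
The $r$-th truncated resolution of the arrangement is
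$$\sigma_r(D)=\bigcup_{S\neq\emptyset,\ \rk S\leq r}U_S\times\Delta^S\ \subseteq\ U\times\Delta^D .$$
We write $\mP_r(D)$ for the complex $\mP(\rho)$ of the projection $\rho:\sigma_r(D)\to U$.
\end{Def}

Let $j$ be the inclusion of the complement of the hyperplanes. The compactly supported cohomology of $j_!\Z$ is concentrated in degree $u$, where it is the free abelian group $Z(D)$ on the chambers. A function from the chambers to $A$ has \emph{degree at most $r$} if it is a sum of functions each depending on the signs of at most $r$ of the forms.

\begin{Prop}\label{arr}
The groups $H^a_c(U;\mP_r(D))$ vanish for $a\neq u$, and the canonical map
$$Z(D)\to H^u_c(U;\mP_r(D))$$
is surjective. Every function of degree at most $r$ factors through this map.
\end{Prop}

\begin{proof}
Call $F\subseteq D$ a flat if it is maximal among the subsets of its rank. For $r\geq1$ the space $\sigma_r(D)\setminus\sigma_{r-1}(D)$ is the disjoint union of the spaces $U_F\times O_F$, where $F$ runs over the flats of rank $r$, and $O_F$ is the union of the interiors of the simplices $\Delta^S$ with $S\subseteq F$ and $\rk S=r$.

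The cohomology $H^*_c(O_F)$ is computed by the cochain complex with a generator in degree $|S|-1$ for each such $S$. The complements $F\setminus S$ are the independent sets of the matroid dual to $F$. Our complex is thus, up to reindexing and signs, the augmented chain complex of the independence complex of a matroid. The homology of the latter is free and concentrated in the top dimension \cite{Bjo}, which corresponds to $|S|=r$. Hence $H^*_c(U_F\times O_F)$ is concentrated in degree $(u-r)+(r-1)=u-1$.

Now $\mP_0(D)=\Z_U$, and there are exact sequences
$$\cdots\to H_c^{a-1}(\sigma_r(D)\setminus\sigma_{r-1}(D))\to H^a_c(U;\mP_r(D))\to H^a_c(U;\mP_{r-1}(D))\to\cdots .$$
By induction the cohomology of $\mP_r(D)$ is concentrated in degree $u$, and it maps onto that of $\mP_{r-1}(D)$. For $r\geq\rk D$ we have $\mP_r(D)\cong j_!\Z$. This proves the first two claims.

Let $S\subseteq D$ have at most $r$ elements. Then $\sigma_r(S)$ is a closed subspace of $\sigma_r(D)$, and restriction gives a map
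$$H^u_c(U;\mP_r(D))\to H^u_c(U;\mP_r(S))=Z(S).$$
Its composite with the canonical map sends a chamber of $D$ to the chamber of $S$ containing it. So a function of the signs of the forms in $S$ factors as required.
\end{proof}

\section{The resolved discriminant}

Let $\Psi$ be the compact space of unordered pairs $x=\{s,s'\}$ of points of $S^1$, where $s=s'$ is allowed. We call its points \emph{chords}. For a smooth function $h$ on $S^1$, with values in a vector space, put
$$\ell_x(h)=\frac{h(s)-h(s')}{2\sin((s-s')/2)}\quad\text{if } s\neq s',\qquad \ell_x(h)=h'(s)\quad\text{if } s=s' .$$
The form $\ell_x$ is defined up to sign, and locally on $\Psi$ the sign can be chosen so that $\ell_x(h)$ is continuous in $(x,h)$. A smooth curve $f$ is an embedding if and only if $\ell_x(f)\neq0$ for all $x\in\Psi$. The \emph{rank} of a finite set of chords is the dimension of the span of the corresponding forms on $C^\infty(S^1,\R)$.

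Let $U_d$ be the space of real trigonometric polynomials of degree at most $d$. A Hermite interpolation problem with at most $2d+1$ conditions has a solution in $U_d$.

\begin{Lem}\label{interp}
Let $S$ be a finite set of chords of rank at most $i$. Then $|S|\leq\binom{i+1}{2}$, and for every smooth real function $h$ there is $\varphi\in U_i$ such that $\ell_x(\varphi)=\ell_x(h)$ for all $x\in S$.
\end{Lem}

\begin{proof}
Suppose that $S$ contains $a$ chords with $s=s'$. The other chords are the edges of a simple graph; let $b$ be the number of edges of a spanning forest. The rank of $S$ is $a+b$. The graph has at most $\binom{b+1}{2}$ edges, which gives the first claim, and at most $2b$ vertices. Prescribe the value of $\varphi$ at these vertices, and its value and derivative at the $a$ points. These are at most $2i$ conditions.
\end{proof}

It follows that for $d>i$ a finite set of chords has rank at most $i$ if and only if the same holds for the restrictions of its forms to $U_d$. Indeed we can apply the lemma to the subsets of rank $i+1$.

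For a plane curve $\gamma$ let $D(\gamma)=\{x\in\Psi \mid \ell_x(\gamma)=0\}$.

\begin{Lem}\label{codim}
The curves $\gamma\in U_d\ot\R^2$ with $D(\gamma)$ infinite form a semialgebraic set of codimension at least $d$.
\end{Lem}

\begin{proof}
The set is semialgebraic, as the locus where the fibres of a semialgebraic family have positive dimension. The constant curves have codimension $4d$. Consider the space $I$ of tuples $(\gamma,s_1,s'_1,\dots,s_d,s'_d)$ in which the $2d$ points of $S^1$ are distinct and $\gamma(s_a)=\gamma(s'_a)$ for all $a$. By interpolation these are $2d$ independent linear conditions on $\gamma$, so $\dim I=\dim(U_d\ot\R^2)$.

A non-constant $\gamma$ has finite fibres and finitely many critical points. If $D(\gamma)$ is infinite, then it contains an arc of chords with $s\neq s'$, and each point of $S^1$ belongs to finitely many of them. The fibre of $I$ over $\gamma$ has then dimension at least $d$, and the claim follows.
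\end{proof}

Fix $i$ and $d>i$. Let $B\subseteq U_d\ot\R^2$ be the complement of the closure of the set in Lemma \ref{codim}. We regard
$$X=B\times U_d$$
as a space of curves $f=(\gamma,h)$ in $\R^3$, and denote by $j:X^\circ\to X$ the inclusion of the embeddings.

Let $M_i$ be the space of probability measures on $\Psi$ whose support is finite and has rank at most $i$, with the weak topology. It is compact, because the size of the supports is bounded by Lemma \ref{interp}, and linear independence is an open condition.

\begin{Def}
The $i$-th stage of the resolved discriminant is the closed subspace
$$\sigma=\Big\{(f,\mu)\in X\times M_i \ \Big|\ \int_\Psi|\ell_x(f)|^2\,d\mu(x)=0\Big\}.$$
We write $\mP$ for the complex $\mP(\rho)$ of the proper projection $\rho:\sigma\to X$.
\end{Def}

A knot invariant $v$ is a locally constant function on $X^\circ$, and so it defines a morphism $v:j_!\Z\to A_X$.

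\begin{Prop}\label{extend}
If $v$ has order at most $i$, then it factors as
$$j_!\Z\longrightarrow\mP\stackrel{\tilde v}{\longrightarrow}A_X$$
in the derived category of sheaves on $X$.
\end{Prop}

\begin{proof}
Let $\pi:X\to B$ be the projection, orient $U_d$, and put $u=\dim U_d$. By Verdier duality
$$\Hom(\mathcal{F},A_X)=\Hom(R\pi_!\mathcal{F}[u],A_B)$$
for a bounded complex $\mathcal{F}$. We must therefore extend the morphism adjoint to $v$ along
\begin{equation}\label{epi}
R\pi_!j_!\Z[u]\to R\pi_!\mP[u].
\end{equation}
For $\gamma\in B$ the set $D(\gamma)$ is finite and defines an arrangement in $U_d$. Its complement is the fibre of $X^\circ$ over $\gamma$, and the part of $\sigma$ over $\gamma$ is $\sigma_i(D(\gamma))$. By base change and Proposition \ref{arr} both sides of \eqref{epi} are sheaves placed in degree $0$, and \eqref{epi} is an epimorphism with stalks
$$Z(D(\gamma))\to H^u_c(U_d;\mP_i(D(\gamma))).$$
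The morphism adjoint to $v$ sends a chamber $C$ to $v(\gamma,h_C)$, where $h_C$ is a chosen point of $C$. By Proposition \ref{arr} it vanishes on the kernel of \eqref{epi} provided that this function of $C$ has degree at most $i$.

To check this, choose disjoint neighbourhoods $N_x\subset\Psi$ of the chords $x\in D(\gamma)$, and a continuous choice of sign on each of them, so small that $\ell_y(h_C)$ has the sign of $\ell_x(h_C)$ for all $y\in N_x$ and all of the finitely many chambers $C$. Let $\delta$ be a generic immersed plane curve, close to $\gamma$ in the $C^1$ norm. Then $D(\delta)$ lies in the union of the $N_x$, and each $(\delta,h_C)$ is a knot isotopic to $(\gamma,h_C)$. All these knots have diagrams with the same underlying curve $\delta$. At a crossing in $N_x$ the upper branch is determined by the sign of $\ell_x(h_C)$.

Now $v$ is a function on the cube of all choices of crossings for $\delta$, and its differences in $i+1$ distinct directions vanish. By M\"obius inversion it is a sum of functions each depending on at most $i$ crossings. Each summand gives a function of $C$ that depends on at most $i$ signs.
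\end{proof}

\section{Constructing the equivariant classes}

We keep the notation of the previous section, and fix $n=3+2m$ and $\nu=\nu(i,m)$. Let
$$Y=\{(f,g)\in X\times(U_d\ot\C^m)\mid (f,g)\in\K_n\},\qquad \sigma_Y=Y\times_X\sigma .$$
The group $T$ acts on both spaces through the coordinate $g$. The essential feature of the next lemma is that the bound is independent of $d$.

\begin{Lem}\label{index}
There is a $T$-equivariant map $\sigma_Y\to\C^{\nu}\setminus\{0\}$.
\end{Lem}

\begin{proof}
For $i=0$ the space $\sigma_Y$ is empty, so let $i>0$. To a point $(f,g,\mu)\in\sigma_Y$ we associate the real linear map
$$\Phi:U_i/\R\to\C^m,\qquad \Phi(\varphi)=\int_\Psi\ell_x(\varphi)\,\ell_x(g)\,d\mu(x).$$
The integrand does not depend on the sign of $\ell_x$. We view $\Phi$ as a complex $m\times 2i$ matrix. It depends continuously and equivariantly on $(f,g,\mu)$.

Let $x$ be in the support of $\mu$. Then $\ell_x(f)=0$, and so $\ell_x(g)\neq0$ because $(f,g)$ is an embedding. Choose a real coordinate $g_1$ of $g$ with $\ell_x(g_1)\neq0$. By Lemma \ref{interp} there is $\varphi\in U_i$ such that $\ell_y(\varphi)=\ell_y(g_1)$ for all $y$ in the support. The corresponding coordinate of $\Phi(\varphi)$ is $\int\ell_y(g_1)^2\,d\mu(y)>0$. Hence $\Phi\neq0$.

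On the other hand $\Phi$ vanishes on the common kernel of the forms in the support of $\mu$, so it has rank at most $i$. The complex $m\times2i$ matrices of rank at most $i$ form an algebraic cone, of dimension $2im$ if $m\leq i$ and $i(m+i)$ if $m\geq i$. This dimension is $\nu$. The kernel of a generic complex linear map to $\C^\nu$ meets the cone only at the origin, and we compose $\Phi$ with such a map.
\end{proof}

Let $\K_n^d=\K_n\cap(U_d\ot\R^n)$, and similarly for $\K_3^d$.

\begin{Prop}\label{finite}
Let $v$ have order at most $i$, let $N\geq\nu$, and let $d>\max(i,2N+1)$. There is a class $c_d\in H^{2N}_T(\K_n^d;A)$ that restricts to $v(f)\,t^N$ at every $f\in\K_3^d$.
\end{Prop}

\begin{proof}
A subscript $T$ denotes the Borel construction. We form it with a sphere $S^{2M+1}$, $M>N$, in place of $ET$, so that $Y_T$ is a manifold. Let $q:Y_T\to X$ be the projection. By base change there is an exact sequence in sheaf cohomology
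$$H^{2N}(Y_T;q^*\mP)\to H^{2N}(Y_T;\Z)\to H^{2N}((\sigma_Y)_T;\Z).$$
The class $t^\nu$ is the Euler class of the representation $\C^\nu$, and by Lemma \ref{index} it vanishes on $(\sigma_Y)_T$. So $t^N$ lifts to a class $\tau\in H^{2N}(Y_T;q^*\mP)$. Apply to it the morphism $q^*\tilde v$ given by Proposition \ref{extend}. We obtain a class in $H^{2N}(Y_T;A)$.

Over $X^\circ$ the morphism $\mP\to\Z$ is an isomorphism, which identifies $\tau$ with $t^N$ and $\tilde v$ with $v$. Our class thus restricts to $v(f)\,t^N$ at each $f\in X^\circ$. By Lemma \ref{codim} the complement of $Y$ in the manifold $\K_n^d$ is a closed semialgebraic set of codimension at least $d>2N+1$. The class therefore extends to $\K_n^d$. The formula for its restrictions persists, because $X^\circ$ is dense in $\K_3^d$ and both sides are locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Put $k=\lfloor N/m\rfloor+1$, and take a singular knot in $\R^3$ with $k$ double points. We may assume that its branches are straight near the double points. At each of them let $L\subset\R^3$ be the line normal to the two branches. Push one branch slightly, by a bump function, in the direction of a unit vector of $L\oplus\C^m$. This defines an equivariant map
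$$(S^{2m})^k\to\K_n$$
that sends the $2^k$ fixed points to the resolutions of the singular knot.

Each sphere is the one-point compactification of $\C^m$. Let $y_a$ be the equivariant Thom class of the $a$-th sphere. By the Leray--Hirsch theorem the pullback of $c$ is a sum
$$\sum_{S\subseteq\{1,\dots,k\}}\alpha_S\,t^{N-m|S|}\prod_{a\in S}y_a,\qquad\alpha_S\in A,$$
where only the sets with $m|S|\leq N$ occur. These sets are proper. The restriction of each summand to a fixed point is then independent of one of the $k$ coordinates, so its alternating sum over the fixed points is zero.

(2) We pass to the limit in Proposition \ref{finite}. The Fej\'er means of a smooth curve converge to it, uniformly on compact families, and they preserve each $U_d$. Since $\K_n$ is open in the space of smooth curves, linear interpolation with these means shows that the homology of $\K_n$ is the direct limit of the homology of the $\K_n^d$. The same follows for Borel homology:
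$$H:=H^T_{2N}(\K_n;\Z)=\varinjlim_d H^T_{2N}(\K^d_n;\Z).$$
The homology of $\K_n$ is finitely generated in each degree for $n\geq5$. This holds for long knots \cite{Vas}, and passes to closed knots through the fibrations in \cite[Section 2]{Bud}. So $H$ is finitely generated.

Let $e:\Z[\pi_0\K_3]\to H$ send a knot $f$ to the class of $\{f\}\times\C P^N$, oriented so that $t^N$ evaluates to $1$. An element of the kernel of $e$ is represented by a combination of knots in some $\K_3^d$ whose class is already zero in $H^T_{2N}(\K_n^d;\Z)$. Evaluating $c_d$ shows that $v$ vanishes on it. Thus $v$ defines a homomorphism on the image of $e$.

Choose trigonometric knots $f_1,\dots,f_k$ whose classes generate this image. As $H$ is finitely presented, for large $d$ there is a section $s:H\to H^T_{2N}(\K_n^d;\Z)$ of the natural map. After increasing $d$ we may assume that $s(e(f_a))$ is the class of $\{f_a\}\times\C P^N$ for every $a$. Then
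$$\langle c_d,s(-)\rangle:H\to A$$
agrees with $v$ on the image of $e$. By the universal coefficient theorem it is the evaluation of a class $c\in H^{2N}_T(\K_n;A)$, and $v_c=v$.

For the last assertion of the theorem, note that $m>i^2$ implies $\nu(i,m)=im+i^2\leq m(i+1)-1$.
\end{proof}

\section{Equivariant isotopies}

Let $P_k$ be the pure braid group, with lower central series $P_k=\Gamma_1P_k\supseteq\Gamma_2P_k\supseteq\cdots$. We use the following theorem of Stanford. Habiro \cite{Hab} proved the parallel statement for claspers.

\begin{Thm}[\cite{Sta}]\label{stanford}
Two knots are $i$-equivalent if and only if they are related by isotopies and by a finite sequence of moves that replace the closure of a braid $\beta$ on $k$ strands by the closure of $\alpha\beta$, where $\alpha\in\Gamma_{i+1}P_k$.
\end{Thm}

Let $\Omega$ be the space of smooth loops in the ordered configuration space of $k$ points in $E\times\C^m$, where $E\subset\R^2$ is an open disc. The loops are based at a configuration in $E$ and are constant near the ends. The group $T$ acts on $\Omega$, and a fixed loop represents a pure braid.

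\begin{Def}
Let $Q_a\subseteq P_k$ be the set of braids represented by $\phi(0)$, where $\phi$ is an equivariant map from the unit ball of $\C^a$ to $\Omega$ that sends the boundary sphere to the constant loop.
\end{Def}

Pointwise concatenation and reversal of loops show that $Q_a$ is a subgroup. The second part of the next lemma is an equivariant form of the usual construction of Samelson products.

\begin{Lem}\label{comm}
We have $Q_m=P_k$ and $[Q_a,Q_b]\subseteq Q_{a+b}$.
\end{Lem}

\begin{proof}
Take a fixed loop, and a bump function $\lambda$ on $[0,1]$ that vanishes near the ends and equals $1$ wherever the loop is away from the base point. For a unit vector $z\in\C^m$ we deform the loop in three steps. First move the $\C^m$-coordinate of the $l$-th strand linearly from $0$ to $l\lambda z$, for all $l$. Then move the $E$-coordinates linearly to the base configuration. The strands do not meet, as their $\C^m$-coordinates are distinct wherever they move. Finally bring the $\C^m$-coordinates back to $0$. This path to the constant loop depends equivariantly on $z$, and we place it along the radius through $z$. Hence $Q_m=P_k$.

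Let $\phi$ and $\psi$ be maps as in the definition, on the unit balls of $\C^a$ and $\C^b$. The product of the two balls is equivariantly homeomorphic to the unit ball of $\C^{a+b}$. On it consider the loops
$$\phi(z)\cdot\psi(w)\cdot\overline{\phi(z)}\cdot\overline{\psi(w)} ,$$
where the bar denotes reversal. At the origin we get the commutator of the two braids. On the boundary one of $\phi(z)$ and $\psi(w)$ is constant, so our loop runs along the other one and then back. We contract it along itself. This contraction is equivariant and continuous on the whole boundary, because it is stationary where both loops are constant. Adding it on a collar shows that the commutator is in $Q_{a+b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
(1) The relation of $N$-isotopy is an equivalence relation, and it is implied by classical isotopy and by $(N+1)$-isotopy. By Theorem \ref{stanford} it is enough to treat the closures of $\beta$ and $\alpha\beta$ with $\alpha\in\Gamma_{i+1}P_k$, and $N=m(i+1)-1$. By Lemma \ref{comm} we have $\alpha\in Q_{N+1}$. Let $\phi$ be a corresponding map. The closures of the braids $\phi(z)\beta$ are knots in $S^1\times E\times\C^m\subset\R^n$, that we parametrize proportionally to the angle in $S^1$. They give an equivariant map from the unit ball of $\C^{N+1}$ to $\K_n$. Its value at the centre is the closure of $\alpha\beta$, and on the boundary it is constantly the closure of $\beta$. In polar coordinates this is an $N$-isotopy.

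(2) An $N$-isotopy gives a homotopy between the inclusions of $\{f_0\}\times\C P^N$ and $\{f_1\}\times\C P^N$ in the Borel construction of $\K_n$. So $v_c(f_0)=v_c(f_1)$ for all $c$ of degree $2N$, and we conclude by Theorem \ref{main}(2).
\end{proof}

\section{Comparing the spectral sequences}

In this section $n\geq3$ has either parity, and the coefficients are in $\F_p$. We recall the model in \cite{Sinha}. The Kontsevich space $X_n^k$ is the closure in $(S^{n-1})^{\binom k2}$ of the image of the configuration space of $k$ points in $\R^n$, under the map recording the directions between the points. It is a compact semialgebraic set, homotopy equivalent to the configuration space. These spaces form an operad equivalent to $D_n$, and the choice of a unit vector in $\R^n$ makes them into a cosimplicial space $X_n^\bullet$.

Let $N_k(n)$ be the $k$-th term of the normalization of the simplicial cochain complex $C^*(X_n^\bullet)$. Let $C(n)$ be the total complex, in which $N_k(n)^q$ has degree $q-k$, and let $C_s(n)$ be the subcomplex given by $k\leq s$. The spectral sequence of this filtration is Sinha's cohomology spectral sequence, and $H^*(C(n))$ is its limit. We need two facts from \cite{Sinha}.
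\begin{itemize}
\item The first page is dual to the normalized Hochschild complex of the Poisson operad $H_*(D_n)$. The complexes for $n$ and $n+2$ are isomorphic up to a change of the degree $q$. The $k$-th column is finite dimensional and vanishes for $q<k(n-1)/2$.
\item For $n\geq4$ the homotopy totalization $\Tot X_n^\bullet$ is weakly equivalent to the space of long knots in $\R^n$ modulo immersions, and the natural map $C(n)\to C^*(\Tot X_n^\bullet)$ is a quasi-isomorphism.
\end{itemize}

The subgroup $G\subset T$ of order $p$ acts on $\R^{n+2}=\R^n\oplus\C$. We take the unit vector in $\R^n$, so that $G$ acts on the cosimplicial space $X^\bullet_{n+2}$. Put $\Lambda=H^*(G)[t^{-1}]$. This ring is one dimensional in each degree.

\begin{Lem}\label{smith}
There are isomorphisms, compatible as $s$ varies,
$$H^*(G;C_s(n+2))[t^{-1}]\cong\Lambda\ot H^*(C_s(n)).$$
\end{Lem}

\begin{proof}
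A fixed point of $X^k_{n+2}$ is a limit of configurations whose directions tend to vectors in $\R^n$. Their projections to $\R^n$ are eventually configurations, and have the same limit. So the fixed set is $X^k_n$, and $G$ acts freely on its complement. The equivariant cohomology of the compact semialgebraic pair $(X^k_{n+2},X^k_n)$ is then the cohomology of the pair of orbit spaces, and it vanishes in large degrees. Hence the restriction $C^*(X^k_{n+2})\to C^*(X^k_n)$ induces an isomorphism on $H^*(G;-)[t^{-1}]$.

The same holds for the normalizations, which are natural direct summands, and by induction on $s$ for $C_s(n+2)\to C_s(n)$. Finally $G$ acts trivially on $C_s(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Let $b_s(n)$ be the total dimension of $H^*(C_s(n))$, and let $e_s(n)$ be the total dimension of the second page of the spectral sequence of $C_s(n)$. Then $b_s(n)\leq e_s(n)$, with equality exactly when this truncated spectral sequence collapses at the second page. Moreover $e_s(n)=e_s(n+2)$.

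The inclusion $C_s(n)\subset C(n)$ induces on the second page an isomorphism in the columns $k<s$, and all differentials lower $k$. By induction on the page it follows that the spectral sequence of $C(n)$ collapses if and only if $b_s(n)=e_s(n)$ for all $s$.

For a finite dimensional $G$-module $V$ we have $\dim H^a(G;V)\leq\dim V$ for all $a$, by the periodic resolution. The hypercohomology spectral sequence then shows that the left hand side in Lemma \ref{smith} has dimension at most $b_s(n+2)$ in each degree. The right hand side has dimension $b_s(n)$ in each degree. Therefore
$$b_s(n)\leq b_s(n+2)\leq e_s(n+2)=e_s(n).$$
If the spectral sequence collapses for $\R^n$, then the outer terms are equal for all $s$, and so it collapses for $\R^{n+2}$.
\end{proof}

The same lemma describes the limit of the spectral sequence, including the case $n=3$.

\begin{Prop}\label{limit}
For every $n\geq3$ there is an isomorphism
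$$\Lambda\ot H^*(C(n))\cong H^*_G(\Tot X^\bullet_{n+2})[t^{-1}].$$
\end{Prop}

\begin{proof}
The quasi-isomorphism $C(n+2)\to C^*(\Tot X^\bullet_{n+2})$ is equivariant by naturality. The cohomology of $C(n+2)/C_s(n+2)$ vanishes in degrees below $(s+1)(n-1)/2$. So $H^*(G;C(n+2))$ is the direct limit of the groups $H^*(G;C_s(n+2))$. We invert $t$ and apply Lemma \ref{smith}.
\end{proof}

Can the bound $\nu(i,m)$ in Theorem \ref{main} be replaced by $im$? A class $c$ of degree $2im$ evaluates on the products of $i$ spheres in the proof of Theorem \ref{main}(1), up to sign, as the weight system of $v_c$. A positive answer would therefore show that every weight system that integrates to an invariant of classical knots also extends to a cohomology class of knots in each odd dimension. By Theorem \ref{mono}, if Vassiliev's conjecture fails at an odd prime in some dimension $n\geq3$, then it fails at that prime for $n=3$ or for $n=4$. We do not know whether this happens.

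\end{document}
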